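\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}.}

\title{Coupled extremal surfaces and the detection of a hidden target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a regular diffusion with running minimum $I$ and running maximum $S$. We solve the optimal stopping problem
\[
\sup_\tau\E\Big[G(I_\tau,S_\tau)-\int_0^\tau c(I_t,X_t,S_t)\,dt\Big]
\]
for every locally bounded Borel cost $c\ge0$ and every locally bounded upper semicontinuous gain $G$ that grows with the interval $[I,S]$. The stopping set lies between two surfaces. They are determined by the minimal solution of two first-order equations, which are coupled where the surfaces have crossed. For $G=S-I$, a bounded state space and smooth monotone costs, Peskir [\emph{Ann. Appl. Probab.} \textbf{24} (2014) 2340--2370] found that the two equations can be solved separately. We give a sufficient condition for this separation which is also necessary for smooth data. It follows from monotonicity alone, it can fail otherwise, and it yields a closed formula for the value function on the whole state space. The results prove the extension to general state spaces conjectured in that paper, and solve the quickest detection problem for a hidden level with an arbitrary law.
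\end{abstract}

\section{Introduction}

A diffusion $X$ moves through its state space, and somewhere in that space lies a level $\ell$ which the observer cannot see. The observer watches the path and has to raise an alarm soon after it reaches $\ell$, but preferably not before. Suppose that $\ell$ is independent of $X$ with a known law, and write $\tau_\ell$ for the time at which it is reached. If the two errors are weighted as in Shiryaev's theory of quickest detection \cite{Sh}, one arrives at the problem
\begin{equation}\label{det}
\inf_\tau\big[\PP(\tau<\tau_\ell)+\kappa\,\E(\tau-\tau_\ell)^+\big]
\end{equation}
with $\kappa>0$, posed by Peskir in \cite{Pe14} as a sequel to \cite{Pe12}. What matters about the observed path is the interval $[I_t,S_t]$ that it has covered. For this reason \eqref{det} is a special case of the three-dimensional problem
\begin{equation}\label{main}
\sup_\tau\E\Big[G(I_\tau,S_\tau)-\int_0^\tau c(I_t,X_t,S_t)\,dt\Big].
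\end{equation}

The two-dimensional version, in which $I$ is absent, is well understood. After the special cases in \cite{DS,DSS} it was solved by the maximality principle \cite{Pe98}, and nonsmooth gains were admitted in \cite{Me,Ob}. For later developments see \cite{EO,GR,GHP}, and see \cite{RZ} for a recent account of the principle together with an example in which it fails. Problems for the range $S-I$ were solved explicitly for Brownian motion in \cite{DGM} and for skew Brownian motion in \cite{Zh}.

The most general result on \eqref{main} known to us is \cite[Theorem 1]{Pe14}. It concerns $G(i,s)=s-i$, a diffusion on $(-1,1)$ with continuous drift and locally Lipschitz $\sigma^2>0$, and a cost $c>0$ subject to three hypotheses:
\begin{itemize}
\item[(i)] $c$ decreases in $i$ and increases in $s$;
\item[(ii)] $c$ is continuous, locally Lipschitz in $x$ and $C^1$ in $(i,s)$;
\item[(iii)] $\partial c/\partial s$ as a function of $i$, and $\partial c/\partial i$ as a function of $s$, are increasing and locally Lipschitz.
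\end{itemize}
It asserts the optimality of
\begin{equation}\label{band}
\tau_*=\inf\{t\ge0\mid f_*(I_t,S_t)\le X_t\le g_*(I_t,S_t)\},
\end{equation}
where $f_*$ and $g_*$ are extremal solutions of two separate differential equations. On the set $\{f_*>g_*\}$ the value function is computed there only for $c=c_2(s)-c_1(i)$. Other state spaces and boundary behaviours are left as conjectures \cite[Remark 4]{Pe14}. The application to \eqref{det} requires $\ell$ to have a strictly increasing $C^2$ distribution function.

In this paper we remove all three hypotheses, together with the restrictions on $X$ and $\ell$ (Theorem \ref{T1}). The stopping rule keeps the form \eqref{band}, but the equations change. For $G=s-i$ and smooth data, with scale function $L$ and speed measure $m$, they read
\begin{align}
\frac{\partial f}{\partial i}=\frac{(\sigma^2/2)(f)L'(f)}{c(i,f,s)[L(f)-L(i)]}
\Big[1&-\int_i^f\frac{\partial c}{\partial i}(i,y,s)[L(y)-L(i)]\,m(dy)\notag\\
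&+L'(i)\int_g^{f\vee g}c(i,y,s)\frac{L(s)-L(y)}{L(s)-L(i)}\,m(dy)\Big],\label{feq}\\
\frac{\partial g}{\partial s}=\frac{(\sigma^2/2)(g)L'(g)}{c(i,g,s)[L(s)-L(g)]}
\Big[1&+\int_g^s\frac{\partial c}{\partial s}(i,y,s)[L(s)-L(y)]\,m(dy)\notag\\
&+L'(s)\int_g^{f\vee g}c(i,y,s)\frac{L(y)-L(i)}{L(s)-L(i)}\,m(dy)\Big].\label{geq}
\end{align}
Among the solutions with $f>i$ and $g<s$ there is one that simultaneously minimises $f$ and maximises $g$, and this is the optimal pair (Corollary \ref{C1}). The equations of \cite{Pe14} result from deleting the last term in each bracket.

We then determine when the deletion is harmless (Theorem \ref{T2}). Roughly speaking, this happens exactly when the uncoupled surfaces, once they enclose a nonempty band, continue to do so as $[I,S]$ grows. Hypothesis (i) alone guarantees this. Whenever it holds we obtain the value function in closed form in terms of the two uncoupled solutions, for costs of any form. In general we obtain explicit upper and lower bounds, and do not claim a closed form. Example \ref{E3} shows that the uncoupled rule can be wrong under (ii) and (iii). Example \ref{E4} shows that $\tau_*$ can be infinite even under (i)--(iii) on $(-1,1)$, so that a proviso on its finiteness is unavoidable.

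Several ingredients are borrowed. Selection by extremality, and approximation by solutions which hit the diagonal, come from \cite{Pe98,Pe14}. Taking the value on the diagonal as the unknown follows \cite{Me}. Between two records we use the classical concave majorant (see \cite{DK}, and \cite{EO} for problems with a maximum). The verification rests on the martingales of Az\'ema and Yor \cite{AY} in their Borel form \cite{OY}.

\section{Quickest detection with an arbitrary prior}

In this section we fix the setting and recall the reduction of \eqref{det} to \eqref{main}.

Let $X$ be a regular diffusion on an open interval $J$, with no killing inside $J$, and let $\zeta\le\infty$ be the time at which it leaves $J$. Other boundary behaviour is treated in Remark \ref{R1}. Stopping times refer to the usual augmentation of the natural filtration. Since no smoothness will be asked of the data, we may replace $X$ by $L(X)$. Except in Corollary \ref{C1} we therefore take $X$ to be in natural scale.

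Write $\rho_a$ for the hitting time of $a$, and put $\rho_{a,b}=\rho_a\wedge\rho_b$. We use the following standard facts \cite[V.46--47]{RW}. The process visits both sides of its starting point immediately, $\E_x\rho_{a,b}<\infty$ for $x\in[a,b]\subset J$, and $X$ is a continuous local martingale on $[0,\zeta)$. The speed measure $m$ is locally finite and may have atoms. It is normalised so that
\begin{equation}\label{speed}
K(X_t)-\int_0^t\theta(X_r)\,dr\quad\text{is a local martingale on }[0,\zeta)
\end{equation}
whenever $\theta$ is locally bounded and $K''=\theta m$ in the sense of distributions. Thus $m(dy)=2\,dy$ for Brownian motion. For $i\le x\le s$ in $J$ put
\[
I_t=i\wedge\min_{r\le t}X_r,\qquad S_t=s\vee\max_{r\le t}X_r,\qquad \X_t=(I_t,X_t,S_t),
\]
and let $\PP_\x$ be the law under which $\X$ starts at $\x=(i,x,s)$.

The following is \cite[Proposition 1]{Pe14}.

\begin{proposition}\label{P1}
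Suppose that $\zeta=\infty$, that $\X_0=(x,x,x)$, and that $\ell$ is independent of $X$ with law $\nu$ on $J$. For every finite stopping time $\tau$,
\begin{equation}\label{red}
\PP(\tau<\tau_\ell)+\kappa\,\E(\tau-\tau_\ell)^+=1-\E\Big[\nu[I_\tau,S_\tau]-\kappa\int_0^\tau\nu[I_t,S_t]\,dt\Big].
\end{equation}
\end{proposition}

\begin{proof}
We have $\{\tau_\ell\le t\}=\{I_t\le\ell\le S_t\}$ and $(\tau-\tau_\ell)^+=\int_0^\tau1(\tau_\ell\le t)\,dt$. Integrate over $\ell$ first.
\end{proof}

In \cite{Pe14} the distribution function of $\ell$ is next used as a change of variable, which is why it has to be smooth and strictly increasing. We keep $\nu$ in the gain and the cost instead.

\section{Optimal stopping of the range without monotonicity}

We assume the following, with ``increasing'' and ``decreasing'' meant in the weak sense.
\begin{itemize}
\item The gain $G(i,s)$, defined for $i\le s$ in $J$, is locally bounded, upper semicontinuous, decreasing in $i$ and increasing in $s$.
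\item The cost $c(i,x,s)\ge0$, defined for $i\le x\le s$ in $J$, is Borel and locally bounded.
\end{itemize}
The process $G_t=G(I_t,S_t)$ is then increasing and right-continuous. Put $A_t=\int_0^tc(\X_r)\,dr$, and call $\tau$ \emph{admissible} if $\tau<\zeta$ a.s.\ and $\E A_\tau<\infty$. The value function is
\begin{equation}\label{V}
V(\x)=\sup_\tau\E_\x[G_\tau-A_\tau],
\end{equation}
the supremum being over admissible $\tau$. Let $D=\{\x\mid V(\x)=G(i,s)\}$, and let $\tau_*$ be the first entry time of $\X$ into $D$, with $\tau_*=\zeta$ if there is none.

Let $\Delta=\{(i,s)\in J^2\mid i<s\}$. For $(i,s)\in\Delta$ consider the measure $k(dy)=k_{i,s}(dy)=c(i,y,s)\,m(dy)$ on $(i,s)$. Integrals against $k$ and $m$ are taken over open intervals. Given numbers $u,w\ge0$, put $e=u1_{\{i\}}+w1_{\{s\}}$ and $K(x)=\int_i^x(x-y)\,k(dy)$, and define
\begin{align}
H_{i,s}(x;u,w)&=K(x)+\operatorname{conc}(e-K)(x),\label{H}\\
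Q^-(i,s;u,w)&=\inf_{i<b\le s}\frac{u-e(b)+\int_i^b(b-y)\,k(dy)}{b-i},\label{Qm}\\
Q^+(i,s;u,w)&=\inf_{i\le a<s}\frac{w-e(a)+\int_a^s(y-a)\,k(dy)}{s-a}.\label{Qp}
\end{align}
Here $\operatorname{conc}$ denotes the smallest concave majorant on $[i,s]$. One may think of $H$ as the value of continuing when $u$ and $w$ are paid on reaching $i$ and $s$; the quantities $Q^\mp$ are its outward slopes. All three functions are jointly Borel, since the extrema involved can be taken over countable sets.

We seek Borel functions $u,w:\Delta\to[0,\infty)$ such that, for $a<i<s<b$ in $J$,
\begin{align}
(G+u)(a,s)-(G+u)(i,s)&=\int_a^iQ^-\big(r,s;u(r,s),w(r,s)\big)\,dr,\label{ueq}\\
(G+w)(i,b)-(G+w)(i,s)&=\int_s^bQ^+\big(i,r;u(i,r),w(i,r)\big)\,dr,\label{weq}
\end{align}
with absolutely convergent integrals. Such a pair is a \emph{solution}. It is a \emph{supersolution} if both relations hold with $\le$ in place of equality.

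Finally, choose compact intervals $[a_n,b_n]$ whose interiors increase to $J$. Put $\rho_n=\rho_{a_n,b_n}$ and $\Delta_n=\{a_n\le i<s\le b_n\}$. Let $V_n$ be the supremum \eqref{V} restricted to $\tau\le\rho_n$, and let $\tau_n$ be the first time at which $V_n(\X_t)=G_t$.

\begin{theorem}\label{T1}
\textup{(a)} The value $V$ is finite on $\{i<s\}$ if and only if \eqref{ueq}--\eqref{weq} has a solution. In this case there is a solution $(u_*,w_*)$ which lies below every supersolution, and
\begin{equation}\label{Vform}
V(i,x,s)=G(i,s)+H_{i,s}\big(x;u_*(i,s),w_*(i,s)\big)\qquad(i<s).
\end{equation}
The remaining values are
\begin{equation}\label{corner}
V(x,x,x)=\lim_{\varepsilon\downarrow0}\E_{x,x,x}V(\X_{\rho_{x-\varepsilon,x+\varepsilon}}).
\end{equation}

\textup{(b)} In the same case, each section $\{x\mid(i,x,s)\in D\}$ is a closed interval or empty, so that $\tau_*$ has the form \eqref{band}. If $m$ has no atoms and $i<s$, the section is $\{x\mid f_*\le x\le g_*\}$, where
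\begin{equation}\label{fg}
\begin{aligned}
f_*&=s\wedge\inf\Big\{x\in[i,s]\Bigm|\int_i^x(y-i)\,k(dy)\ge u_*\Big\},\\
g_*&=i\vee\sup\Big\{x\in[i,s]\Bigm|\int_x^s(s-y)\,k(dy)\ge w_*\Big\}.
\end{aligned}
\end{equation}

\textup{(c)} The system has a unique bounded solution $(u_n,w_n)$ on $\Delta_n$ with $u_n(a_n,\cdot)=w_n(\cdot,b_n)=0$, and it gives $V_n$ through \eqref{Vform}. From every starting point, $\tau_n\uparrow\tau_*$ and $\E_\x[G_{\tau_n}-A_{\tau_n}]\uparrow V(\x)$. If $V(\x)<\infty$, an optimal stopping time exists if and only if $\tau_*$ is admissible, and $\tau_*$ is then the smallest one.
\end{theorem}

\begin{proof}
Every statement about $w$, $s$ and $Q^+$ below has a mirror image about $u$, $i$ and $Q^-$, which we use without comment.

\step{1}{The problem between two records} Fix $(i,s)$, and write $H=H_{i,s}(\cdot;u,w)$ and $Q^\pm(u,w)=Q^\pm(i,s;u,w)$. We need four facts.

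\smallskip
\noindent(H1) $H$ is nonnegative, continuous and convex, with $H(i)=u$, $H(s)=w$, $H'(i+)=-Q^-$ and $H'(s-)=Q^+$. On $(i,s)$ we have $0\le H''\le k$, and $H''=k$ on $\{H>0\}$.

\smallskip
\noindent(H2) For $x\in(i,s)$ put
\[
\lambda^-(x)=\frac{\big(u-\int_i^x(y-i)\,k(dy)\big)^+}{x-i},\qquad
\lambda^+(x)=\frac{\big(w-\int_x^s(s-y)\,k(dy)\big)^+}{s-x}.
\]
Then $H(x)=0$ if and only if $\lambda^-(x)+\lambda^+(x)\le k(\{x\})$. In that case $H'(x\pm)=\pm\lambda^\pm(x)$ and $Q^+(u,w)=Q^+(0,w)$, and the infimum in \eqref{Qp} may be restricted to $a\ge x$.

\smallskip
\noindent(H3) $H$ increases with $u$ and $w$. For $\alpha,\beta\ge0$,
\begin{align*}
H_{i,s}(x;u+\alpha,w+\beta)&\le H(x)+\frac{(s-x)\alpha+(x-i)\beta}{s-i},\\
Q^+(u+\alpha,w+\beta)&\ge Q^+(u,w)+\frac{\beta-\alpha}{s-i}.
\end{align*}
If $H>0$ on $(i,s)$, both are equalities and the infimum in \eqref{Qp} is attained at $a=i$.

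\smallskip
\noindent(H4) $Q^+$ is continuous and concave in $(u,w)$, decreasing in $u$ and increasing in $w$. Moreover $Q^+(u,0)\le0$ and
\[
0\wedge\frac{w-u}{s-i}\le Q^+(u,w)\le\frac{w-u}{s-i}+k((i,s)).
\]

To see this, put $N=H-K$. As the concave majorant of a bounded upper semicontinuous function, $N$ is continuous, agrees with $e-K$ at $i$ and $s$, and is affine on the components of $\{H>0\}$. Between two points of contact it is the concave majorant of the restriction of $e-K$. Since $-K$ is concave, the zeros of $H$ in $(i,s)$ thus form an interval. At its ends $H$ has a minimum, so $H''\ge0$. Concavity of $N$ gives $H''\le k$. The slope $N'(s-)$ is the infimum of the slopes of the chords of $e-K$ ending at $s$, and adding $K'(s-)$ gives \eqref{Qp}. This proves (H1).

Next, $H(x)=0$ if and only if some $p$ satisfies $e(y)\le K(y)-K(x)-p(y-x)$ for all $y$. For interior $y$ this says $K'(x-)\le p\le K'(x+)$. For $y=i$ and $y=s$ it then says $p-K'(x-)\ge\lambda^-(x)$ and $K'(x+)-p\ge\lambda^+(x)$. This is the criterion in (H2). At such a zero,
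\[
w=H'(x+)(s-x)+\int_x^s(s-y)\,H''(dy).
\]
Here $H''\le k$, with equality on $(x,s)$ if $H'(x+)>0$. Hence $H'(x+)=\lambda^+(x)$. The rest of (H2) holds because $H$ on $[x,s]$ is determined by the restriction of $e-K$ to $[x,s]$.

For (H3), adding the stated affine function to $N$ gives a concave majorant for the new data, and it is the smallest one if $N$ is affine. The assertion about $Q^+$ follows by comparing slopes at $s$. Finally, (H4) is read off from \eqref{Qp}. Continuity at $w=0$ holds because $Q^+$ is increasing and upper semicontinuous in $w$.

\step{2}{Comparison} Fix $i<s<b$. On the segment $\{i\}\times[s,b]$, let $(u,w)$ satisfy \eqref{weq}, and let $(\bar u,\bar w)$ satisfy it with $\le$. We claim that
\begin{equation}\label{comp}
u\le\bar u\ \text{ and }\ w(i,b)\le\bar w(i,b)\quad\Longrightarrow\quad w\le\bar w.
\end{equation}
The difference $d=w-\bar w$ satisfies $d(s'')\ge d(s')+\int_{s'}^{s''}\phi(r)\,dr$ for $s'\le s''$. Here $\phi$ is integrable, and $\phi\ge0$ on $\{d>0\}$ by (H4). Suppose that $d(s')>0$, and let $s''=\inf\{r\ge s'\mid d(r)\le0\}$. Then $d(s'')\ge d(s')>0$. Hence $s''<b$ and $d>0$ on a right neighbourhood of $s''$, which is a contradiction.

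\step{3}{The truncated system} Let $u\ge0$ be bounded and Borel on $\Delta_n$. For fixed $i$ consider
\[
W'(s)=Q^+\big(i,s;u(i,s),(W(s)-G(i,s))^+\big),\qquad W(b_n)=G(i,b_n).
\]
Away from $s=i$ the right-hand side is Borel in $s$, and continuous with linear growth in $W$. By Carath\'eodory's theorem \cite[Chapter 2]{CL} there is an absolutely continuous solution on $(i,b_n]$.

This solution satisfies $W\ge G$. Indeed, suppose that $W(s')<G(i,s')$. To the right of $s'$ we have $W'\le0$ whenever $W<G(i,s')$, by (H4). Hence $W$ stays below that level, contrary to $W(b_n)\ge G(i,s')$.

Thus $\Psi_nu:=W-G$ solves \eqref{weq} and vanishes at $s=b_n$. By \eqref{comp} it is unique and increases with $u$. It is jointly Borel. To see this, integrate the equation from $b_n$ down to $(s+\varepsilon)\wedge b_n$ instead of $s$. The resulting approximations are explicit and jointly Borel. They are locally equicontinuous in $s$, and by uniqueness they converge to $W$ as $\varepsilon\downarrow0$. Define $\Phi_nw$ symmetrically.

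Start from $u^{(0)}=w^{(0)}=0$ and put $u^{(j+1)}=\Phi_nw^{(j)}$ and $w^{(j+1)}=\Psi_nu^{(j)}$. By \eqref{comp} both sequences increase and stay below every supersolution on $\Delta_n$. By (H4), $u=w=G(a_n,b_n)-G$ is a bounded supersolution. Dominated convergence shows that the limit $(u_n,w_n)$ solves the system on $\Delta_n$ with the required boundary values. It lies below every supersolution on $\Delta_n$.

The equations at $(i,s)$ involve only the \emph{quadrant} $\{(a,b)\mid a\le i,\ b\ge s\}$. The last conclusion therefore also holds for supersolutions defined only on a quadrant.

\step{4}{A change-of-variable formula} Let $q(s)$ and $\theta(y,s)$ be bounded Borel functions. We claim that
\begin{equation}\label{AY}
\int_{S_0}^{S_t}q(r)\,dr+q(S_t)(X_t-S_t)+\int_{X_t}^{S_t}(y-X_t)\,\theta(y,S_t)\,m(dy)-\int_0^t\theta(X_r,S_r)\,dr,
\end{equation}
stopped on leaving a compact subinterval of $J$, is a continuous martingale. It is continuous because $S$ is locally constant when $X<S$, while the two middle terms are $O(S-X)$. The pairs $(q,\theta)$ for which it is a martingale form a vector space closed under bounded pointwise convergence.

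This space contains $(q,0)$ for $q\in C^1$ by It\^o's formula, and hence for all bounded Borel $q$. Now let $\theta(y,s)=\theta_1(y)\theta_2(s)$ with $\theta_2\in C^1$, and choose $K_1$ with $K_1''=\theta_1m$. Put
\[
Y_t=\int_{X_t}^{S_t}(y-X_t)\,\theta_1(y)\,m(dy)=K_1(X_t)-K_1(S_t)-K_1'(S_t-)(X_t-S_t).
\]
By \eqref{speed} and the case just treated, $Y_t-\int_0^t\theta_1(X_r)\,dr$ is a martingale. Since $Y$ vanishes on the support of $dS$, we have $d(\theta_2(S)Y)=\theta_2(S)\,dY$. Thus $(0,\theta)$ belongs to the space, and the monotone class theorem proves the claim.

\step{5}{Verification for the truncated problem} Take any bounded solution on $\Delta_n$ with the stated boundary values. Let $H$ be the corresponding function \eqref{H}, and put $U=G+H$. By (H1), $H''(dy)=\theta(i,y,s)\,m(dy)$ for a Borel function $\theta$ with $0\le\theta\le c$ and $\theta=c$ on $\{H>0\}$. Explicitly, at interior zeros of $H$ take $\theta=H''(\{y\})/m(\{y\})$ with $0/0=0$, and take $\theta=c$ elsewhere. Taylor's formula at $s$ reads
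\[
U(i,x,s)=(G+w)(i,s)+(x-s)\,Q^+\big(i,s;u(i,s),w(i,s)\big)+\int_x^s(y-x)\,\theta(i,y,s)\,m(dy).
\]
Put
\begin{equation}\label{M}
M_t=U(\X_{t\wedge\rho_n})-\int_0^{t\wedge\rho_n}\theta(\X_r)\,dr.
\end{equation}

Suppose first that $i<s$. By \eqref{weq} and step (4), $M$ is a continuous martingale until $X$ hits $i$, because $I$ is constant up to that time. From then on $S$ is constant until $X$ returns to it, and the mirror image applies. We continue alternately, using the strong Markov property. Each stage after the first crosses $[i,s]$, so only finitely many stages begin before $\rho_n$. Hence $M$ is a continuous local martingale. It is dominated by a constant multiple of $1+\rho_n$, and so it is a uniformly integrable martingale.

If $i=s=x$, then $I_t<S_t$ for all $t>0$, and $(M_t)_{t>0}$ is a martingale with the same domination. It converges as $t\downarrow0$, and the limit is constant by Blumenthal's zero--one law. Defining $U(x,x,x)$ to be this constant, we reach the same conclusion.

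Since $U\ge G$ and $\theta\le c$, every $\tau\le\rho_n$ satisfies $\E_\x[G_\tau-A_\tau]\le\E_\x M_\tau=U(\x)$. The process $U(\X_t)-G_t$ is right-continuous, and it vanishes at $\rho_n$ by the boundary conditions. It therefore has a first zero, before which $\theta=c$, and stopping there gives equality. Hence $U=V_n$ and $\tau_n$ attains $V_n$. Uniqueness of $(u_n,w_n)$ follows as well.

\step{6}{Removing the truncation} If $\tau$ is admissible, then $\tau\wedge\rho_n=\tau$ for all large $n$, almost surely. Monotone convergence gives $V_n\uparrow V$. Consequently
\[
u_n\uparrow u_*:=V(i,i,s)-G(i,s),\qquad w_n\uparrow w_*:=V(i,s,s)-G(i,s).
\]
If a supersolution exists, it dominates $(u_*,w_*)$ by step (3). Then $V$ is finite on $\{i<s\}$, and \eqref{Vform} follows from (H3).

Conversely, let $V$ be finite on $\{i<s\}$, and fix $i<s<b$. By \eqref{weq} and (H4),
\[
w_n(i,b')\le w_*(i,s)+\int_s^{b'}\Big(\frac{w_n(i,r)-u_n(i,r)}{r-i}+C\Big)\,dr\qquad(s\le b'\le b),
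\]
with $C$ independent of $n$. Gronwall's inequality bounds $w_n(i,\cdot)$ on $[s,b]$, uniformly in $n$. The same display then bounds $\int_s^bu_n(i,r)\,dr$. By (H4), dominated convergence applies in \eqref{weq}. Thus $(u_*,w_*)$ is a solution.

For $\sigma_\varepsilon=\rho_{x-\varepsilon,x+\varepsilon}$, optional sampling in \eqref{M} gives
\[
V_n(x,x,x)\le\E_{x,x,x}V_n(\X_{\sigma_\varepsilon})\le V_n(x,x,x)+C\,\E_x\sigma_\varepsilon,
\]
where $C$ is a local bound for $c$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ yields \eqref{corner}. This proves (a). Part (b) follows from \eqref{Vform}, (H1) and (H2).

\step{7}{The optimal stopping time} Put $v_n=V_n-G$. Since $0\le v_n\le v_{n+1}\le V-G$, the times $\tau_n$ increase to some $\tau_\infty\le\tau_*$. On $\{\tau_\infty<\zeta\}$ take any $N$ with $\rho_N>\tau_\infty$. Then $v_N(\X_{\tau_n})=0$ for all $n\ge N$. As $V_N(\X_t)$ is continuous and $G_t$ is increasing, it follows that $v_N(\X_{\tau_\infty})=0$. Letting $N\to\infty$ gives $\X_{\tau_\infty}\in D$. Hence $\tau_\infty=\tau_*$.

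If $\tau_*$ is admissible, then $G_{\tau_*}\ge G_{\tau_n}$ and $\E A_{\tau_n}\uparrow\E A_{\tau_*}<\infty$, so $\tau_*$ is optimal. Conversely, let $\tau$ be optimal and $V(\x)<\infty$. On $\{\tau<\rho_n\}$ continue after $\tau$ according to the rule $\tau_n$. This gives an admissible stopping time whose payoff exceeds that of $\tau$ by $\E_\x[v_n(\X_\tau);\tau<\rho_n]$. This quantity must vanish for every $n$, so $\X_\tau\in D$ a.s. Hence $\tau_*\le\tau$, and $\tau_*$ is admissible.
\end{proof}

We now return to the original scale and derive \eqref{feq}--\eqref{geq}. Let $dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t$ with $\mu$ and $\sigma>0$ continuous, so that $m(dy)=dy/[(\sigma^2/2)(y)L'(y)]$. Let $G=s-i$. Suppose that $c>0$, $\partial c/\partial i$ and $\partial c/\partial s$ are defined and continuous for $(i,s)\in\Delta$ and $y\in J$. Put
\begin{equation}\label{coord}
u=\int_i^fc(i,y,s)[L(y)-L(i)]\,m(dy),\qquad w=\int_g^sc(i,y,s)[L(s)-L(y)]\,m(dy).
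\end{equation}
The values of $c$ for $y\notin[i,s]$ play no role in the stopping problem. We suppose them chosen so that these integrals diverge as $f\uparrow\sup J$ and $g\downarrow\inf J$. By a solution of \eqref{feq}--\eqref{geq} we mean a Borel pair with values in $J$ such that $f>i$, $g<s$, and $f(\cdot,s)$ and $g(i,\cdot)$ are locally absolutely continuous and satisfy the equations almost everywhere.

\begin{corollary}\label{C1}
In this setting, $V$ is finite on $\{i<s\}$ if and only if \eqref{feq}--\eqref{geq} has a solution. There is then a solution $(f_*,g_*)$ with $f_*\le f$ and $g_*\ge g$ for every solution $(f,g)$. For $i<s$, the point $(i,x,s)$ belongs to $D$ if and only if $f_*(i,s)\le x\le g_*(i,s)$.
\end{corollary}

\begin{proof}
Pass to natural scale, where $G$ is $C^1$ with $\partial G/\partial s>0$. Every solution of \eqref{weq} is strictly positive. Indeed, $Q^+\le w/\varepsilon+k((s-\varepsilon,s))$ for small $\varepsilon$. Thus $w(i,s)=0$ would force $\partial w/\partial s<0$ just to the right of $s$, which is impossible.

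The relations \eqref{coord} are monotone bijections between $u>0$ and $f>i$, and between $w>0$ and $g<s$. By the implicit function theorem they preserve local absolute continuity in $i$ and $s$, respectively. By (H2), the zeros of $H$ are the points with $f\le x\le g$. If $f\le g$, then $Q^+=k((g,s))$ by (H1) and (H2). If $f>g$, the infimum in \eqref{Qp} is attained at $a=i$. Inserting \eqref{coord}, we find in both cases that
\[
Q^+=\int_g^sc(i,y,s)\,m(dy)-\int_g^{f\vee g}c(i,y,s)\frac{y-i}{s-i}\,m(dy).
\]
In the original scale \eqref{weq} reads $1+\partial w/\partial s=L'(s)Q^+$. Differentiating \eqref{coord} turns this into \eqref{geq}. The mirror image gives \eqref{feq}, and Theorem \ref{T1} applies.
\end{proof}

\begin{remark}\label{R1}
Theorem \ref{T1} also covers attainable endpoints. Suppose that an endpoint is absorbing and that $G$ extends to it continuously. Nothing can be gained after $\zeta$, and allowing $\tau=\zeta$ does not change $V$, by monotone convergence along $\tau\wedge\rho_n$.

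Suppose next that $X$ is reflected at $0$, instantaneously or stickily. Then $X=|Y|$, where $Y$ is the diffusion on a symmetric open interval with the symmetrised speed measure. The interval covered by $X$ is the image of the one covered by $Y$. The problem for $X$ is therefore of the form \eqref{V} for $Y$, with a gain and a cost that still satisfy our assumptions. For symmetric truncations, $V_n$ and $V$ depend on the state of $Y$ only through its image. Hence $\tau_n$ and $\tau_*$ are stopping times of $X$. Two reflecting endpoints are unfolded periodically; $\tau_*$ is then at most the time needed to visit both, and so it is admissible.
\end{remark}

\section{Separation of the extremal surfaces}

In this section we determine when the system can be replaced by two scalar equations. We assume that $V$ is locally bounded on $\{i<s\}$, which is automatic for bounded $G$.

For each $i$, let $w^0(i,\cdot)$ be the minimal nonnegative solution of
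\begin{equation}\label{w0}
(G+w)(i,b)-(G+w)(i,s)=\int_s^bQ^+\big(i,r;0,w(i,r)\big)\,dr.
\end{equation}
By \eqref{comp} and dominated convergence it exists and equals $\lim_n\Psi_n0\le w_*$. Steps (5) and (6), applied with $a_n=i$, show that
\begin{equation}\label{vplus}
v^+(i,x,s):=H_{i,s}\big(x;0,w^0(i,s)\big)=\sup_{\tau\le\rho_i}\E_{i,x,s}\big[G(i,S_\tau)-G(i,s)-A_\tau\big],
\end{equation}
where $\tau$ is admissible. Define $u^0$ symmetrically, and put
\[
v^0(i,x,s)=H_{i,s}\big(x;u^0(i,s),w^0(i,s)\big),\qquad D^0=\{v^0=0\}.
\]
If $m$ has no atoms, then $D^0=\{f^0\le x\le g^0\}$, where $f^0$ and $g^0$ are obtained from $u^0$ and $w^0$ by \eqref{fg}. Let $\cE$ be the set of $(i,s)\in\Delta$ for which $v^0(i,\cdot,s)$ has a zero in the open interval $(i,s)$. The separation condition is the following.
\begin{itemize}
\item[(S)] If $(i,s)\in\cE$, then $(i,b)\in\cE$ for almost all $b>s$, and $(a,s)\in\cE$ for almost all $a<i$.
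\end{itemize}

The interaction between the two sides is measured by
\[
\delta^+=(s-i)\big[Q^+(0,w^0)-Q^+(u^0,w^0)\big],\qquad
\delta^-=(s-i)\big[Q^-(u^0,0)-Q^-(u^0,w^0)\big].
\]
By (H2)--(H4) we have $0\le\delta^+\le u^0$ and $0\le\delta^-\le w^0$, and both functions vanish on $\cE$. With $a$ and $b$ ranging over $J$, put
\begin{equation}\label{Pi}
\begin{aligned}
\Pi(i,x,s)={}&\int_{b>s}\frac{(x-i)\,\delta^+(i,b)}{(b-i)^2}\,db+\int_{a<i}\frac{(s-x)\,\delta^-(a,s)}{(s-a)^2}\,da\\
&+\iint_{a<i,\ b>s}\frac{(b-x)\,\delta^+(a,b)+(x-a)\,\delta^-(a,b)}{(b-a)^3}\,da\,db.
\end{aligned}
\end{equation}

\begin{theorem}\label{T2}
\textup{(a)} On $\{i<s\}$ we have $G+v^0\le V\le G+v^0+\Pi$.

\textup{(b)} If \textup{(S)} holds, then
\begin{equation}\label{closed}
V=G+v^0+\Pi\quad\text{on }\{i<s\},
\end{equation}
and $\Pi=0$ for $(i,s)\in\cE$. In particular, $D$ and $D^0$ contain the same points with $i<x<s$. If in addition $G$ is bounded, then
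\begin{equation}\label{closed0}
V(x,x,x)=G(x,x)+\iint_{a<x<b}\frac{(b-x)\,\delta^+(a,b)+(x-a)\,\delta^-(a,b)}{(b-a)^3}\,da\,db.
\end{equation}

\textup{(c)} Suppose that $m$ has no atoms and that $u^0,w^0>0$. Then $D\cap\{i<s\}=D^0$ if and only if \textup{(S)} holds.

\textup{(d)} Condition \textup{(S)} holds if $c$ is decreasing in $i$ and increasing in $s$, and
\begin{equation}\label{sub}
G(a,b)-G(a,s)\le G(i,b)-G(i,s)\qquad(a\le i<s\le b).
\end{equation}
\end{theorem}

The hypotheses of (c) hold in the setting of Corollary \ref{C1}, by the first paragraph of its proof. Condition \eqref{sub} holds for every gain $G=G_2(s)-G_1(i)$, and for concave functions of the range.

\begin{proof}
\step{1}{A linear system} For $\phi\ge0$ on $\Delta$ put
\[
T^+\phi(i,s)=\int_{b>s}\frac{s-i}{(b-i)^2}\,\phi(i,b)\,db,\qquad
T^-\phi(i,s)=\int_{a<i}\frac{s-i}{(s-a)^2}\,\phi(a,s)\,da.
\]
Let $\Pi_n$ be \eqref{Pi} with $\delta_n^\pm=\delta^\pm1_{\Delta_n}$ in place of $\delta^\pm$. Put $\alpha_n(i,s)=\Pi_n(i,i,s)$ and $\beta_n(i,s)=\Pi_n(i,s,s)$. These functions are bounded on each quadrant and vanish off $\Delta_n$.

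Since $\int_s^b(s-i)(r-i)^{-2}\,dr=(b-s)/(b-i)$, Fubini's theorem gives
\[
T^+\alpha_n(i,s)=\iint_{a<i,\ b>s}\Big[\frac{s-i}{b-i}\,\frac{\delta_n^-}{(b-a)^2}+\frac{b-s}{b-i}\,\frac{(b-i)\delta_n^++(i-a)\delta_n^-}{(b-a)^3}\Big]\,da\,db.
\]
By the identity $(s-i)(b-a)+(b-s)(i-a)=(s-a)(b-i)$, this is the double integral in $\Pi_n(i,s,s)$. Hence
\begin{equation}\label{lin}
\beta_n=T^+(\alpha_n+\delta_n^+),\qquad\alpha_n=T^-(\beta_n+\delta_n^-).
\end{equation}
In particular, $\beta_n$ is locally absolutely continuous in $s$, with $\partial\beta_n/\partial s=(\beta_n-\alpha_n-\delta_n^+)/(s-i)$.

\step{2}{The two bounds} The lower bound in (a) holds because $u^0\le u_*$ and $w^0\le w_*$. On $\Delta_n$, by \eqref{w0}, step (1) and (H3),
\[
\frac{\partial}{\partial s}(G+w^0+\beta_n)=Q^+(u^0,w^0)+\frac{\beta_n-\alpha_n}{s-i}\le Q^+(u^0+\alpha_n,w^0+\beta_n).
\]
Together with the mirror image, this shows that $(u^0+\alpha_n,w^0+\beta_n)$ is a supersolution on $\Delta_n$. It therefore dominates $(u_n,w_n)$. Since $\Pi_n$ is affine in $x$, (H3) gives $V_n\le G+v^0+\Pi_n$. Letting $n\to\infty$ proves (a).

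\step{3}{The closed formula} Assume (S). If $(i,s)\in\cE$, then by Fubini's theorem almost every point of its quadrant lies in $\cE$, and so $\Pi(i,\cdot,s)=0$. By (a), the functions $\alpha=u_*-u^0$ and $\beta=w_*-w^0$ vanish on $\cE$. Off $\cE$ we have equality in (H3). In both cases, subtracting \eqref{w0} from \eqref{weq} gives
\[
\frac{\partial\beta}{\partial s}=\frac{\beta-\alpha-\delta^+}{s-i},\qquad\text{that is,}\qquad
\frac{\partial}{\partial s}\,\frac{\beta}{s-i}=-\frac{\alpha+\delta^+}{(s-i)^2}.
\]
As $\beta\ge0$, integration yields $\beta\ge T^+(\alpha+\delta^+)$. Similarly $\alpha\ge T^-(\beta+\delta^-)$. By \eqref{lin},
\[
(\beta_n-\beta)^+\le T^+(\alpha_n-\alpha)^+,\qquad(\alpha_n-\alpha)^+\le T^-(\beta_n-\beta)^+.
\]
Fix $(i_0,s_0)\in\Delta_n$. On bounded functions on its quadrant which vanish off $\Delta_n$, the operators $T^\pm$ have norm at most $1-(s_0-i_0)/(b_n-a_n)<1$. Hence $\alpha\ge\alpha_n$ and $\beta\ge\beta_n$. Letting $n\to\infty$ and using equality in (H3) once more, we get $V\ge G+v^0+\Pi$ off $\cE$. This proves \eqref{closed}. The assertion about $D$ follows because $v^0>0$ on $(i,s)$ when $(i,s)\notin\cE$.

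Now let $G$ be bounded. For $x-\eta\le i\le x\le s\le x+\eta$, formula \eqref{vplus} gives
\[
w^0(i,s)\le G(x-\eta,x+\eta)-G(x,x)+2\|G\|_\infty\,\frac{s-i}{\eta}.
\]
Hence $u^0$, $w^0$, $v^0$ and $\delta^\pm$ are bounded and tend to zero as $[i,s]$ shrinks to $\{x\}$. Consider $\Pi(i,y,s)$ with $y\in[i,s]$ in this limit. The weights in the two single integrals have mass at most one and concentrate at $x$, so these integrals tend to zero. Replacing $y$ by $x$ changes the double integral by at most
\[
\iint_{a<i,\ b>s}\frac{s-i}{(b-a)^3}\,(\delta^++\delta^-)\,da\,db.
\]
This tends to zero for the same reason, the weight having mass at most $1/2$. Now \eqref{closed0} follows from \eqref{corner} by monotone and bounded convergence.

\step{4}{Necessity} In (c) neither set meets the diagonals $x=i$ and $x=s$, so sufficiency follows from (b). Suppose that (S) fails. By symmetry we may assume that $(i,s)\in\cE$ and that $\Sigma=\{b>s\mid(i,b)\notin\cE\}$ has positive measure.

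We first show that $\delta^+(i,b)>0$ for $b\in\Sigma$. Since $w^0>0$, the infimum defining $Q^+(i,b;0,w^0)$ is attained at some $a\in[i,b)$. As $v^0(i,\cdot,b)$ is positive on $[i,b]$, its second derivative is $k$. Taylor's formula at $b$ then gives
\[
Q^+(u^0,w^0)=Q^+(0,w^0)-\frac{v^0(i,a,b)}{b-a}<Q^+(0,w^0).
\]

The function $w^0(i,\cdot)$ is positive and lower semicontinuous, and hence locally bounded away from zero. By (H4), on compact subintervals of $[s,\sup J)$ the difference $\beta=w_*-w^0\ge0$ therefore satisfies
\[
\frac{\partial\beta}{\partial b}\le Q^+(u^0,w^0+\beta)-Q^+(u^0,w^0)-\frac{\delta^+}{b-i}\le C\beta-\frac{\delta^+}{b-i}.
\]
If $\beta(i,s)=0$, Gronwall's inequality gives $\beta(i,b)=0$ for all $b\ge s$, and then $\delta^+(i,b)=0$ for almost all $b$. This contradicts the choice of $\Sigma$. Hence, at $(i,s)$,
\[
w_*>w^0=\int_{g^0}^s(s-y)\,k(dy).
\]
By (H2), the point $(i,g^0(i,s),s)$ lies in $D^0$ but not in $D$.

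\step{5}{Monotone data} Assume the hypotheses of (d), and let $v^0(i,x_0,s)=0$ with $i<x_0<s$. We show that $v^0(a,x_0,b)=0$ throughout the quadrant of $(i,s)$. On this quadrant put
\[
\tilde u(a,b)=u^0(a,s),\qquad\tilde w(a,b)=w^0(i,b).
\]
Raising the initial maximum from $s$ to $b$ lowers the reward in \eqref{vplus} and raises the cost. Hence $v^+(i,\cdot,b)\le v^+(i,\cdot,s)$ on $[i,s]$. Both functions vanish at $x_0$, so their right derivatives there are ordered in the same way. By (H2), the quantity $\lambda^+(x_0)$ computed from $(k_{i,b},w^0(i,b))$ is at most the one computed from $(k_{i,s},w^0(i,s))$. The mirror statement holds for $\lambda^-(x_0)$.

The measure $k_{a,b}$ dominates $k_{i,b}$, $k_{a,s}$ and $k_{i,s}$ on their respective intervals. The criterion in (H2) therefore gives
\begin{equation}\label{zero}
H_{a,b}(x_0;\tilde u,\tilde w)=0.
\end{equation}
By (H2) again, the infimum defining $Q^+(a,b;\tilde u,\tilde w)$ can be restricted to $[x_0,b)$. Consequently
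\[
Q^+(a,b;\tilde u,\tilde w)\ge Q^+\big(i,b;0,w^0(i,b)\big).
\]
Combining this with \eqref{w0} and \eqref{sub}, we see that $(\tilde u,\tilde w)$ satisfies \eqref{weq} with $\le$. By symmetry it is a supersolution on the quadrant. Hence $u^0\le u_*\le\tilde u$ and $w^0\le w_*\le\tilde w$ there, and \eqref{zero} gives $v^0(a,x_0,b)=0$.
\end{proof}

\begin{remark}\label{R2}
In the setting of Corollary \ref{C1}, as long as $\int_i^s(s-y)\,k(dy)\ge w$, equation \eqref{w0} is \eqref{geq} without its last term. This is equation (3.7) of \cite{Pe14}. Under (i) its solutions increase in $s$, so their continuation below the level $i$ has no bearing on the stopping set. Thus $D^0$ is the stopping set of \cite[Theorem 1]{Pe14}. Parts (b) and (d) show that it is the right one without (iii) or any Lipschitz condition, and \eqref{closed} gives the value without assuming $c=c_2(s)-c_1(i)$.

The same argument applied on $(a_n,b_n)$ identifies $\tau_n$ with the time $\tau_{f_n,g_n}$ of \cite{Pe14}, built from the solutions which hit the diagonals at $a_n$ and $b_n$. Theorem \ref{T1}(c) therefore proves the approximate optimality conjectured in \cite[Remark 4]{Pe14}, on every state space.
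\end{remark}

\section{Examples}

We first solve the detection problem, and then test the limits of the two theorems.

\begin{example}[An arbitrary hidden target]\label{E1}
In the setting of Proposition \ref{P1}, take $G(i,s)=\nu[i,s]$ and $c(i,x,s)=\kappa\,\nu[i,s]$. These satisfy the hypotheses of Theorem \ref{T2}(d) for every law $\nu$. The minimal risk in \eqref{det} is therefore
\[
1-\nu\{x\}-\iint_{a<x<b}\frac{(b-x)\,\delta^+(a,b)+(x-a)\,\delta^-(a,b)}{(b-a)^3}\,da\,db,
\]
and for $i<s$ the stopping set is $\{v^0=\Pi=0\}$. Only the scalar equations for $u^0$ and $w^0$ have to be solved. Atoms of $\nu$ enter \eqref{w0} as the jumps $w^0(i,s-)=w^0(i,s)+\nu\{s\}$.

Since $0\le G\le1$ and $V_n\ge0$, we have $\E A_{\tau_*}=\lim_n\E A_{\tau_n}\le1$. Suppose that $X$ is recurrent, or that it starts in the support of $\nu$. Then $A_\infty=\infty$ a.s., so $\tau_*$ is finite and optimal. In the remaining cases the minimal risk is approached by $\tau_n$, and it is attained exactly when $\tau_*<\infty$ a.s.
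\end{example}

\begin{example}[A cost depending on the range]\label{E2}
Let $X$ be Brownian motion, let $G=s-i$, and let $c=c(s-i)>0$ be any locally bounded Borel function. By translation and reflection invariance, $u_*=w_*=w(r)$ with $r=s-i$. Evaluating \eqref{Qp} reduces the system to
\[
w'(r)=\min\big\{r\,c(r),\ 2\sqrt{c(r)w(r)}\big\}-1.
\]
The value is finite if and only if this equation has a nonnegative solution on $(0,\infty)$. If $w$ is the minimal one, then $V(0,0,0)=w(0+)$, and the stopping set is
\[
(x-i)\wedge(s-x)\ge\sqrt{w(r)/c(r)}.
\]
For constant $c$ one finds $w(r)=\frac1{4c}+\frac c2\big((\frac1c-r)^+\big)^2$. This recovers the value $3/(4c)$ of \cite{DGM}.
\end{example}

\begin{example}[Failure of separation]\label{E3}
Let $X$ be Brownian motion and $G=s-i$. Let $c=c(s)$ be smooth and decreasing, with $c=16$ on $(-\infty,\frac12]$ and $c=1$ on $[\frac34,\infty)$. Hypotheses (ii) and (iii) hold. Since $c\ge1$, the value is locally bounded by Example \ref{E2}.

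Here $Q^+(0,w)\ge2\sqrt{cw}$, with equality when $\sqrt{w/c}\le s-i$. The constant $1/4$ is thus a supersolution of \eqref{w0}, and so $w^0\le1/4$. Take $i=0$. For $s\ge3/4$ the equation is $w'=2\sqrt w-1$, whose minimal nonnegative solution is $1/4$. In the same way $u^0(0,s)=1/(4c(s))$ for $s\ge1/4$. It follows that
\begin{align*}
f^0&=\tfrac1{32}<s-\tfrac18\le g^0&&\text{for }s\in[\tfrac14,\tfrac12],\\
f^0&=\tfrac12>s-\tfrac12=g^0&&\text{for }s\in(\tfrac34,1).
\end{align*}
Condition (S) fails. By step (4) of the proof of Theorem \ref{T2}, the uncoupled rule stops at $(0,g^0(0,s),s)$ for $s\in[\frac14,\frac12]$, although it is strictly better to continue there. The coupling terms in \eqref{feq}--\eqref{geq} therefore cannot be omitted in general.
\end{example}

\begin{example}[No optimal stopping time]\label{E4}
Let $dX_t=(1-X_t^2)\,dB_t$ on $(-1,1)$, so that $\zeta=\infty$. Take $G=s-i$ and $c(x)=\frac12(1-x^2)^2$. Hypotheses (i)--(iii) hold, and $k(dy)=dy$.

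Let $i=0$ and $s\ge9/10$. By \eqref{vplus} we have $w^0\le1-s$. The gap $d(s)=s-g^0(0,s)=\sqrt{2w^0}$ therefore satisfies $d<1$, $d(1-)=0$ and, by \eqref{w0}, $dd'=d-1$. Start from $(0,s,s)$. By Lehoczky's formula \cite{Le}, the probability that $S$ reaches every level below $1$ before $X$ falls to $g^0(0,S)$ is
\[
\exp\Big(-\int_s^1\frac{dr}{d(r)}\Big)=1-d(s)>0.
\]
On this event $\tau_*=\infty$, because $D\subset D^0$ on $\{i<s\}$. By Theorem \ref{T1}(c), no finite stopping time is optimal. The admissibility condition in that theorem is thus needed even on a bounded state space with smooth monotone data.
\end{example}

\end{document}
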